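\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Barriers for Granular DeGroot Dynamics -- a Short Proof of Robust Naive Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under $\frac1m$-DeGroot dynamics, every agent in a network repeatedly averages the opinions of her neighbors and rounds the result to a multiple of $\frac1m$. Amir, Arieli, Ashkenazi-Golan, and Peretz \cite{AAAP} proved that on large networks of moderate growth, every agent who is far from all adversarial agents approximately learns the state of the world. We give a short proof of this theorem. Their convergence analysis is replaced by a \emph{barrier}: a fixed integer-valued function around the agent that rounded averaging cannot cross. The barrier is found by a counting argument, and the only external result we use is Hoeffding's inequality.
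\end{abstract}

\section{Introduction}

People who hold noisy estimates of the same quantity can improve them by talking to one another. In the model of DeGroot \cite{DeGroot}, they do so by repeatedly adopting the average opinion of their neighbors in a social network. Golub and Jackson \cite{GJ} showed that in a large network without dominant members, this naive rule brings everyone close to the truth. It does so, however, only if everyone obeys it. In a finite connected network, one agent who never revises her opinion eventually imposes it on all the others.

Amir, Arieli, Ashkenazi-Golan, and Peretz \cite{AAAP} discovered that rounding repairs this defect. Suppose that opinions are rounded to multiples of $\frac1m$, where $m$ is large, and that balls in the network do not grow too quickly. Their main theorem says that there is a radius $R$ such that an agent with no adversary within distance $R$ is likely to end up close to the truth.

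Their proof has two stages. The first shows that opinions become accurate at some time $T$, before the rounding errors have had time to accumulate. The second, which is the main difficulty, shows that they remain accurate forever. For this purpose adversaries are replaced by stubborn agents, ties are encoded by weighted self-loops, and a robustness inequality is verified. That inequality makes a geometrically weighted, two-period Lyapunov function monotone. The Lyapunov function yields a convergence theorem, and it is then estimated along an auxiliary, truncated dynamics.

We show that the second stage needs none of these steps. To keep an opinion below a given level one need not know whether it converges, or how much it moves. It is enough to find a fixed profile that lies above the current opinions and that one round of updating cannot cross. Lemma~\ref{lem:barrier} constructs such a profile greedily, and a one-line induction does the rest. We keep the first stage of \cite{AAAP}, with an elementary proof of the random walk estimate on which it rests.

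The outcome, Theorem~\ref{thm:main}, implies all three main theorems of \cite{AAAP} (Theorems 3.1, 3.2, and 4.1 there). It has a somewhat weaker growth hypothesis, and it controls the opinions from an explicit time onward.

\subsection{Related literature}

We know of no proof of the theorem other than the one in \cite{AAAP}. From that paper we take the plan of comparing with standard DeGroot dynamics up to a time of order $m$ and applying Hoeffding's inequality at that time.

The closest precedents for our second stage concern binary opinions. Building on Moran \cite{Moran} and on Ginosar and Holzman \cite{GH}, Tamuz and Tessler \cite{TT} proved that under majority dynamics on a slowly growing graph, the center of a large unanimous ball never changes her opinion. Proposition~\ref{prop:contain} is a many-valued version of this statement. Their proof uses the weighted Lyapunov function that was later adapted in \cite{AAAP}, and ours does not. A barrier with two values is essentially a \emph{cohesive group} in the sense of Morris \cite{Morris}, or a \emph{fort} in bootstrap percolation \cite{BPP}. Our counting argument adapts the perimeter method of bootstrap percolation \cite{BP,BPP}, with a sum of squared differences in the role of the perimeter.

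The random walk estimate, Lemma~\ref{lem:walk}, is known in sharper forms; see \cite[Lemma~3.4]{Lyons} and \cite[Lemma~B.0.2]{AAAP}. The latter is proved by embedding an evolving set process in Brownian motion. We need only a weak form, which has a short proof in the spirit of Nash \cite{Nash}.

\section{Model and Preliminaries}

The agents are the vertices of a connected simple graph $G=(V,E)$, finite or countably infinite. Agent $v$ has neighbor set $N_v$ and degree $n_v$, where $1\le n_v\le d$ for some $d\ge2$. The ball of radius $r$ around $v$ is denoted by $B(v,r)$. The graph is \emph{majorized} by $f\colon\mathbb R_+\to[1,\infty)$ if $|B(v,r)|\le f(r)$ for all $v\in V$ and $r\in\mathbb N$. The \emph{radius} of $G$ is the least $r$ such that $B(v,r)=V$ for some $v$, and is infinite if $G$ is infinite. The averaging operator
\[
(Ph)(v):=\frac1{n_v}\sum_{u\in N_v}h(u)
\]
is also the transition matrix of simple random walk on $G$.

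As in \cite{AAAP}, we condition on the state of the world $\mu\in\mathbb R$. The noise $x=(x_v)_{v\in V}$ consists of i.i.d.\ random variables with mean zero and $|x_v|\le K$, where $K>0$ is a constant of the model. The opinion of agent $v$ at time $t=0,1,\ldots$ is $A_{v,t}$. There is a fixed set $S\subset V$ of \emph{adversarial} agents. Their opinions lie in $[\mu-L,\mu+L]$ for some $L\ge K$ and are otherwise arbitrary; they may change over time and may depend on all of $x$. The remaining agents are \emph{compliant}.

\begin{definition}[\cite{AAAP}]
Under \emph{$\frac1m$-DeGroot dynamics}, a compliant agent $v$ starts with $A_{v,0}=\mu+x_v$. To form $A_{v,t+1}$, she observes the time-$t$ opinions of her neighbors, rounds each of them to the nearest multiple of $\frac1m$, averages the results, and rounds again. All ties are broken toward $A_{v,t}$.
\end{definition}

We allow distorted monitoring throughout: each observation of a neighbor may be wrong by any amount smaller than $\frac1{2m}$.

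It is convenient to measure opinions in units of $\frac1m$, so we put $X_{v,t}:=mA_{v,t}$ and $X_t:=(X_{v,t})_{v\in V}$.

\begin{definition}
A function $h\colon V\to\mathbb Z$ is \emph{stable at $v$} if $(Ph)(v)\le h(v)+\frac12$. It is a \emph{barrier} if it is stable at every vertex.
\end{definition}

\begin{lemma}\label{lem:rule}
Let $v$ be compliant and $t\ge0$. Then $X_{v,t+1}$ is an integer, and
\begin{enumerate}[(a)]
\item $|X_{v,t+1}-(PX_t)(v)|\le2$;
\item if $h$ is a barrier and $X_t\le h$ on $B(v,1)$, then $X_{v,t+1}\le h(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distortion and the two roundings contribute at most $\frac12$ each, which gives (a). In (b), the observed value of a neighbor $u$ is less than $h(u)+\frac12$, so it is rounded to at most $h(u)$. The average is therefore at most $(Ph)(v)\le h(v)+\frac12$. A value below $h(v)+\frac12$ is rounded to at most $h(v)$. So is the value $h(v)+\frac12$ itself, because the tie is broken toward $X_{v,t}\le h(v)$.
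\end{proof}

Integer constants are barriers. By (b) and induction on $t$,
\begin{equation}\label{eq:global}
X_{v,t}\le\lceil m(\mu+L)\rceil\qquad\text{for all }v\in V\text{ and }t\ge0.
\end{equation}

\section{Main Results}

\begin{theorem}\label{thm:main}
Suppose that $\log f(r)=o(r^{1/4})$, and let $\delta,\rho>0$. There is $m_0=m_0(f,d,K,\delta,\rho)$ such that for every $m\ge m_0$ and $L\ge K$ there is an integer $R$ with the following property. If $G$ is majorized by $f$, has degree at most $d$, and has radius at least $R$, then every agent $i$ with $B(i,R)\cap S=\emptyset$ satisfies
\[
\Pr\bigl(|A_{i,t}-\mu|\le\delta\text{ for all }t\ge\delta m\bigr)\ge1-\rho.
\]
\end{theorem}

In the terminology of \cite{AAAP}, agent $i$ satisfies \emph{$(\delta,\rho)$-learning} if, with probability at least $1-\rho$, both $\liminf_tA_{i,t}$ and $\limsup_tA_{i,t}$ lie in $[\mu-\delta,\mu+\delta]$. A function $f$ is \emph{stretched sub-exponential} if $\log f(r)=o(r^\alpha)$ for every $\alpha>0$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~4.1]{AAAP}. The next statement is \cite[Theorem~3.2]{AAAP}, and its case of a single infinite graph is \cite[Theorem~3.1]{AAAP}.

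\begin{corollary}
Let $\mathcal G$ be a family of connected graphs majorized by a stretched sub-exponential function $f$, and let $\delta,\rho>0$. There is $m=m(f,K,\delta,\rho)$ such that for all $b$ and $L$ there is $n$ with the following property. On every $G\in\mathcal G$ with at most $b$ adversarial agents, all but at most $n$ agents satisfy $(\delta,\rho)$-learning.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $d=\max\{2,f(1)\}$. A graph of radius less than $R$ has at most $f(R)$ agents. In any other graph, only agents within distance $R$ of $S$ can fail, and there are at most $bf(R)$ of them.
\end{proof}

\section{Outline of the Proof}

The proof combines a deterministic statement with a random walk estimate. The deterministic statement says that if a large ball lies below some level at one moment, then bounded pressure from outside never lifts its center above that level. A ball of radius $r$ withstands pressure of size $M$ when
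\begin{equation}\label{eq:growth}
Mf(r)<\Bigl(1+\frac1{2dM}\Bigr)^{r}.
\end{equation}

\begin{proposition}\label{prop:contain}
Let $G$ be majorized by $f$, let $M$ and $r$ be positive integers satisfying \eqref{eq:growth}, and let $B(i,r)\cap S=\emptyset$. Suppose that, for some integers $c$ and $T\ge0$,
\[
X_T\le c\ \text{ on }B(i,r),\qquad X_t\le c+M\ \text{ on }B(i,r+1)\text{ for all }t\ge T.
\]
Then $X_{i,t}\le c$ for all $t\ge T$.
\end{proposition}

The random walk estimate says that repeated averaging gives little weight to any one signal.

\begin{lemma}\label{lem:walk}
Let $k$ be a positive integer and $T=k^3$. If $G$ has radius at least $2k$, then $P^T(v,j)\le 2d/k$ for all $v,j\in V$.
\end{lemma}

The two fit together as follows. Rounding errors can be ignored up to a time $T=k^3$ of order $\delta m$. At that time each opinion is inaccurate with probability exponentially small in $k$. A ball of radius $k^4$ contains $e^{o(k)}$ agents, so with high probability all of them are accurate at once. This radius is also large enough for Proposition~\ref{prop:contain}, which then keeps the center accurate forever.

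We prove Proposition~\ref{prop:contain} in Section~\ref{sec:barrier} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The proof of Lemma~\ref{lem:walk} is in Appendix~\ref{app:walk}.

\section{Barriers}\label{sec:barrier}

We need a barrier that is zero at $i$ and equals $M$ far from $i$. On the line $\mathbb Z$, with $i=0$, the truncated parabola $\min\{M,|v|(|v|-1)/2\}$ will do. On a general graph we build one by repairing instabilities one at a time.

\begin{lemma}\label{lem:barrier}
Let $G$ be majorized by $f$, and let $M$ and $r$ be positive integers satisfying \eqref{eq:growth}. For every $i\in V$ there is a barrier $h\colon V\to\{0,\ldots,M\}$ such that $h(i)=0$ and $h=M$ outside $B(i,r)$.
\end{lemma}

\begin{proof}
Start with $h=0$ on $B(i,r)$ and $h=M$ elsewhere. As long as $h$ is unstable at some vertex $v$, choose one such $v$ and \emph{raise} it, that is, add $1$ to $h(v)$. A vertex at the top value $M$ is stable and is never raised. Hence the values stay in $\{0,\ldots,M\}$, and the procedure ends with a barrier after at most $Mf(r)$ raises. Let $H_s$ be the total number of raises made in $B(i,s)$. We must show that $H_0=0$.

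Call $(h(u)-h(v))^2$ the \emph{energy} of the edge $uv$. A raise increases the energy of any one edge by at most $2M$. On the other hand, a raise at $v$ lowers the total energy of the edges at $v$ by
\begin{equation}\label{eq:drop}
\sum_{u\in N_v}\bigl(2(h(u)-h(v))-1\bigr)=2n_v\Bigl((Ph)(v)-h(v)-\frac12\Bigr),
\end{equation}
where $h$ is the function before the raise. The left side is an integer and the right side is positive, so this drop is at least $1$.

Fix $0\le s<r$, and follow the total energy of the edges that have an endpoint in $B(i,s)$. It starts at $0$ and is never negative. Each raise in $B(i,s)$ lowers it by at least $1$. Each raise at distance $s+1$ from $i$ increases it by at most $2dM$, and no other raise affects it. Therefore
\[
H_s\le2dM\,(H_{s+1}-H_s),\qquad\text{that is,}\qquad H_{s+1}\ge\Bigl(1+\frac1{2dM}\Bigr)H_s.
\]
It follows that $(1+\frac1{2dM})^rH_0\le H_r\le Mf(r)$. By \eqref{eq:growth}, $H_0<1$.
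\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contain}]
Take $h$ from Lemma~\ref{lem:barrier}. We claim that $X_t\le c+h$ on $B(i,r+1)$ for all $t\ge T$. At distance $r+1$ from $i$ this holds by assumption, since $h=M$ there. On $B(i,r)$ it holds at time $T$, and it passes from $t$ to $t+1$ by Lemma~\ref{lem:rule}(b), since $c+h$ is a barrier. As $h(i)=0$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Parameters.}
Put
\[
k=\lfloor(\delta m/4)^{1/3}\rfloor,\quad T=k^3,\quad r=k^4,\quad M=\lceil mK\rceil,\quad q=2\exp\Bigl(-\frac{\delta^2k}{16dK^2}\Bigr).
\]
As $m\to\infty$ we have $M=O(k^3)$ and $\log f(r)=o(k)$. Thus the logarithm of the left side of \eqref{eq:growth} is $o(k)$, while that of the right side is at least $r/(4dM)=\Omega(k)$. Also $f(r)q\to0$. Choose $m_0$ so that every $m\ge m_0$ satisfies $k\ge1$, inequality \eqref{eq:growth}, and $f(r)q\le\rho$.

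Given $m\ge m_0$ and $L$, put $M'=\lceil mL\rceil$. Since $f$ is sub-exponential, there is $r'$ such that the pair $M',r'$ also satisfies \eqref{eq:growth}. Set $R=r+r'+T$, so that $R\ge2k$. Finally, let $c=\lfloor m(\mu+\delta)\rfloor$. Since $\delta m\ge4$, we have $c\ge m\mu$.

\paragraph{Step 1. At time $T$ the whole ball is accurate.}
Hoeffding's inequality \cite{Hoeffding} states that, for finitely many independent zero-mean random variables $x_j\in[-K,K]$, real weights $a_j$, and $\lambda>0$,
\[
\Pr\Bigl(\Bigl|\sum_ja_jx_j\Bigr|>\lambda\Bigr)\le2\exp\Bigl(-\frac{\lambda^2}{2K^2\sum_ja_j^2}\Bigr).
\]
For $a_j=P^T(v,j)$, Lemma~\ref{lem:walk} gives $\sum_ja_j^2\le\max_ja_j\le2d/k$. Hence
\begin{equation}\label{eq:tail}
\Pr\bigl(|(P^Tx)(v)|>\delta/2\bigr)\le q\qquad\text{for every }v\in V.
\end{equation}
So, with probability at least $1-f(r)q\ge1-\rho$,
\begin{equation}\label{eq:good}
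|(P^Tx)(v)|\le\delta/2\qquad\text{for all }v\in B(i,r).
\end{equation}
Assume \eqref{eq:good} from now on. The rest of the proof is deterministic.

Let $v\in B(i,r)$, and evaluate at $v$ the identity
\[
X_T=P^TX_0+\sum_{t=0}^{T-1}P^{T-1-t}(X_{t+1}-PX_t).
\]
Only agents in $B(v,T)$ are involved, and they are all compliant. By Lemma~\ref{lem:rule}(a) and $T\le\delta m/4$,
\begin{equation}\label{eq:timeT}
X_{v,T}\le m\mu+m(P^Tx)(v)+2T\le m(\mu+\delta).
\end{equation}
Since $X_{v,T}$ is an integer, we conclude that $X_T\le c$ on $B(i,r)$.

\paragraph{Step 2. Extreme opinions never reach the ball.}
We claim that $X_t\le c+M$ on $B(i,r+1)$ for all $t\ge0$.\footnote{For $L=K$ this already follows from \eqref{eq:global}. The only purpose of this step is to make $m_0$ independent of the range of the adversaries. In \cite{AAAP} all opinions, adversarial ones included, are normalized to $[0,1]$ at the outset.} Let $v\in B(i,r+1)$. The agents in $B(v,r')$ are compliant, so their initial values are at most $m(\mu+K)\le c+M$. By \eqref{eq:global}, no value ever exceeds $c+M+M'$. The claim follows from Proposition~\ref{prop:contain}, applied with center $v$, level $c+M$, starting time $0$, and the pair $M',r'$.

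\paragraph{Step 3. The center stays accurate.}
By Steps 1 and 2, Proposition~\ref{prop:contain} applies at $i$ and gives $X_{i,t}\le c$ for all $t\ge T$. Thus $A_{i,t}\le\mu+\delta$ for all $t\ge T$. The opinions $-A_{v,t}$ form a $\frac1m$-DeGroot dynamics with state $-\mu$ and noise $-x$, and this reflection preserves \eqref{eq:good}. The same argument therefore gives $A_{i,t}\ge\mu-\delta$ for all $t\ge T$. Since $T\le\delta m$, the theorem is proved. \qed

\section{Discussion}

The proof separates the two effects of granularity. A fine grid lets the agents average accurately for a long time. A grid of any fineness makes an agent ignore a small excess of her neighbors' average over her own opinion, and so it sustains barriers. The lower bound of $1$ on the drop \eqref{eq:drop} is the point at which discreteness pays. Every raise inside a ball must be financed by raises just outside it, so pressure can reach the center only if the number of raises grows exponentially with the distance.

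The event \eqref{eq:good} depends only on the signals near $i$. On this one event, agent $i$ is protected against all adversarial strategies and all admissible distortions simultaneously.

We chose $r=k^4$ for convenience. If $f$ is stretched sub-exponential and $L$ and $\varepsilon>0$ are fixed, the same proof works for large $m$ with $r=r'=\lceil m^{1+\varepsilon}\rceil$. This gives $R=O(m^{1+\varepsilon})$, the order that comes out of the proof in \cite{AAAP}.

The longer argument of \cite{AAAP} also yields results that are not part of its main theorems and that we have not reproved: opinions converge along even times and along odd times, and learning holds for an abstract class of robust updating rules. Our proof does not settle the question, raised there, of networks with exponential growth. It uses the growth assumption twice, in \eqref{eq:growth} and in the union bound that leads from \eqref{eq:tail} to \eqref{eq:good}. For a fixed $M$, the first use needs only sub-exponential growth. The exponent $\frac14$ comes from asking one radius to serve both purposes.

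\begin{thebibliography}{99}

\bibitem{AAAP}
G.~Amir, I.~Arieli, G.~Ashkenazi-Golan, and R.~Peretz.
Granular DeGroot dynamics -- a model for robust naive learning in social networks.
\emph{Journal of Economic Theory}, 223:105952, 2025. Statement numbers refer to arXiv:2102.11768.

\bibitem{BPP}
J.~Balogh, Y.~Peres, and G.~Pete.
Bootstrap percolation on infinite trees and non-amenable groups.
\emph{Combinatorics, Probability and Computing}, 15:715--730, 2006.

\bibitem{BP}
J.~Balogh and G.~Pete.
Random disease on the square grid.
\emph{Random Structures \& Algorithms}, 13:409--422, 1998.

\bibitem{DeGroot}
M.~H. DeGroot.
Reaching a consensus.
\emph{Journal of the American Statistical Association}, 69:118--121, 1974.

\bibitem{GH}
Y.~Ginosar and R.~Holzman.
The majority action on infinite graphs: strings and puppets.
\emph{Discrete Mathematics}, 215:59--71, 2000.

\bibitem{GJ}
B.~Golub and M.~O. Jackson.
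Na\"ive learning in social networks and the wisdom of crowds.
\emph{American Economic Journal: Microeconomics}, 2:112--149, 2010.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Lyons}
R.~Lyons.
Asymptotic enumeration of spanning trees.
\emph{Combinatorics, Probability and Computing}, 14:491--522, 2005.

\bibitem{Moran}
G.~Moran.
On the period-two-property of the majority operator in infinite graphs.
\emph{Transactions of the American Mathematical Society}, 347:1649--1667, 1995.

\bibitem{Morris}
S.~Morris.
Contagion.
\emph{Review of Economic Studies}, 67:57--78, 2000.

\bibitem{Nash}
J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{American Journal of Mathematics}, 80:931--954, 1958.

\bibitem{TT}
O.~Tamuz and R.~J. Tessler.
Majority dynamics and the retention of information.
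\emph{Israel Journal of Mathematics}, 206:483--507, 2015.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

Fix $j$ and put $p_t(v):=P^t(v,j)$. Each $p_t$ is non-negative and finitely supported, and $p_{t+1}=Pp_t$. Hence $\max p_t$ is non-increasing in $t$, and $\sum_vn_vp_t(v)$ keeps its initial value $n_j\le d$.

Let $Q_t:=\sum_vn_vp_t(v)^2$. Since $p_{t+1}(v)$ is the mean of $p_t$ over $N_v$, expanding the squares gives
\begin{equation}\label{eq:variance}
\sum_{v\in V}\sum_{u\in N_v}\bigl(p_t(u)-p_{t+1}(v)\bigr)^2=Q_t-Q_{t+1}.
\end{equation}
As $Q_0\le d$ and $Q_T\ge0$, there is $t<T$ for which \eqref{eq:variance} is at most $d/T$.

Let $v_0$ maximize $p_t$. Since the radius of $G$ is at least $2k$, there is a path $v_0,v_1,\ldots,v_{2k}$ of distinct vertices. Since $\sum_vp_t(v)\le d$, some $\ell\in\{1,\ldots,k\}$ has $p_t(v_{2\ell})\le d/k$. The squares of the $2\ell$ successive differences of the sequence
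\[
p_t(v_0),\ p_{t+1}(v_1),\ p_t(v_2),\ \ldots,\ p_{t+1}(v_{2\ell-1}),\ p_t(v_{2\ell})
\]
are distinct terms of the sum in \eqref{eq:variance}. By the Cauchy--Schwarz inequality, and because $T=k^3$ and $d\ge2$,
\[
\max p_T\le p_t(v_0)\le\frac dk+\sqrt{2k\cdot\frac dT}=\frac{d+\sqrt{2d}}k\le\frac{2d}k.
\]
This proves the lemma. \qed

\end{document}
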